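\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}

\title{A larger constant for the four-dimensional Erd\H{o}s box problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menezes found a box-free subset of $[q^5]^4$ with $q^{19}$ points
whenever $q\ge2$ is a power of~$2$. We extend his theorem to all side
lengths $n$ between $q^5$ and $2q^5$, improving the known lower bound
throughout the interior of this range. It follows that
$f_4(n)>\frac9{16}n^{19/5}$ for every~$n$; the previous constant was
$2^{-19/20}=0.517\ldots$. We also split $[3q^5/2]^4$ into $3q/2$
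isomorphic box-free sets, which improves the general lower bound for
grid-coloring numbers by a factor of~$3/2$. The method replaces one
binary digit of the defining equation by an arc condition on the circle.
The exponent $19/5$ is not improved.
\end{abstract}

\section{Introduction}\label{sec:intro}

Choose two elements from each of the sets $V_1,\ldots,V_r$. The $2^r$
points of $V_1\times\cdots\times V_r$ that use only these elements form
a \emph{box}, and a set containing no box is \emph{box-free}.
Write $[n]=\{1,\ldots,n\}$. The Erd\H{o}s box problem asks for $f_r(n)$,
the largest number of points in a box-free subset of~$[n]^r$.

The upper bound $f_r(n)=O(n^{r-1/2^{r-1}})$ is due to
Erd\H{o}s~\cite{Erd64}, and Menezes~\cite{Men26a} showed that it is
sharp for $r=3$. In dimension four, the exponent $15/4$ of Gunderson,
R\"odl, and Sidorenko~\cite{GRS99} (see also~\cite{CPZ21,Gor24}) was
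raised to $19/5$ by Menezes~\cite{Men26b}. His construction needs
characteristic~$2$, so consecutive admissible side lengths differ by a
factor of~$32$. He fills the gaps by padding and random restriction,
which give
\begin{equation}\label{eq:old}
  f_4(n)\ge\max\left\{q^{19},\frac{n^4}{2q}\right\}
  \qquad(q^5\le n\le32q^5).
\end{equation}
Relative to $n^{19/5}$, this is weakest at $n\approx2^{1/4}q^5$.
We strengthen it on an interval containing that point.

\begin{theorem}\label{thm:main}
Let $q\ge2$ be a power of~$2$, and put $N=q^5$. Then
\begin{align}
  f_4(n)&\ge\frac{2n^4+(3N-2n)^4}{3q}
     &&\text{for } N\le n\le 3N/2,\label{eq:first}\\
  f_4(n)&\ge\frac{n^4+27(2N-n)^4}{2q}
     &&\text{for } 3N/2\le n\le 2N.\label{eq:second}
\end{align}
In addition, $[3N/2]^4$ is a disjoint union of $3q/2$ isomorphic
box-free sets.
\end{theorem}

At $n=N$ we recover the bound $q^{19}$ of~\cite{Men26b}. For $N<n<2N$
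the theorem is strictly stronger than~\eqref{eq:old}. This is immediate
for~\eqref{eq:second}, and for~\eqref{eq:first} it follows by convexity,
since $n,n,3N-2n$ have mean~$N$. At $n=3N/2$ the gain is a factor
of~$4/3$. These are improvements of the constant only: the conjectured
order $n^{31/8}$ is not reached, nor is any exponent above $19/5$.

We start from Menezes's set, group its vertices into pairs, and replace
each pair by two, three, or four equally spaced points of a circle.
A parity condition in his equation becomes the condition that a sum
lie in a quarter of the circle. Every box in the new set then rounds
to a box in the old one. Using a short arc to control additive relations
is a familiar device, as in Erd\H{o}s's construction of sum-free
subsets~\cite{Erd65}. Section~\ref{sec:lemma} contains the rounding
argument, Section~\ref{sec:construction} proves the theorem, and
Section~\ref{sec:consequences} derives the bounds valid for all side
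lengths and all numbers of colors.

\section{A rounding lemma}\label{sec:lemma}

Let $\T=\mathbf{R}/\mathbf{Z}$, let $C_a$ be its subgroup of order~$a$,
and let $I\subset\T$ be the image of the half-open interval $[0,1/4)$.
We write $\xi\mapsto\xi/2$ for the isomorphism $\F_2\to C_2$.

Fix a finite set~$B$, a subset $D\subseteq B^4$, and a function
$\phi\colon D\to\F_2$. With $\mathbf b=(b_1,\ldots,b_4)$, these data
define
\[
  S(D,\phi)=\Bigl\{\bigl((b_p,\xi_p)\bigr)_{p=1}^4\in(B\times\F_2)^4:
     \mathbf b\in D,\ \sum_{p=1}^4\xi_p=\phi(\mathbf b)\Bigr\}.
\]
Given a weight function $a\colon B\to\{2,3,4\}$, put
$V_a=\{(b,t):b\in B,\ t\in C_{a(b)}\}$ and
\[
  S_a(D,\phi)=\Bigl\{\bigl((b_p,t_p)\bigr)_{p=1}^4\in V_a^4:
     \mathbf b\in D,\
     \sum_{p=1}^4t_p-\frac{\phi(\mathbf b)}2\in I\Bigr\}.
\]
When all weights equal~$2$, this is a copy of $S(D,\phi)$.

\begin{lemma}\label{lem:round}
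If $S(D,\phi)$ is box-free, then so is $S_a(D,\phi)$ for every weight
function~$a$.
\end{lemma}

\begin{proof}
Assume that $S_a(D,\phi)$ has a box whose two vertices in part~$p$ are
$(b_p^{(i)},t_p^{(i)})$, $i\in\{0,1\}$. For each corner
$\varepsilon\in\{0,1\}^4$, the tuple
$(b_1^{(\varepsilon_1)},\ldots,b_4^{(\varepsilon_4)})$ belongs to~$D$.
Denote the value of $\phi$ there by~$\phi_\varepsilon$. There is a real
number $s_\varepsilon\in[0,1/4)$ such that
\begin{equation}\label{eq:corner}
  \sum_{p=1}^4t_p^{(\varepsilon_p)}
  \equiv\frac{\phi_\varepsilon}2+s_\varepsilon\pmod1.
\end{equation}

Let $\alpha,\beta,\gamma,\delta$ be the corners of a two-dimensional
face of $\{0,1\}^4$, with $\alpha$ opposite to~$\delta$. The alternating
sum of the left side of~\eqref{eq:corner} over this face is zero, so
\[
  \frac{\phi_\alpha+\phi_\beta+\phi_\gamma+\phi_\delta}2
  \equiv s_\beta+s_\gamma-s_\alpha-s_\delta\pmod1.
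\]
The right side lies strictly between $-1/2$ and $1/2$. Therefore
$\phi_\alpha+\phi_\beta+\phi_\gamma+\phi_\delta=0$ in~$\F_2$.
As this holds on every face, the change $d_p\in\F_2$ in
$\phi_\varepsilon$ caused by flipping $\varepsilon_p$ is independent of
the other coordinates. Hence
\[
  \phi_\varepsilon=\phi_{\mathbf 0}+\sum_{p=1}^4\varepsilon_pd_p.
\]

Choose $\xi_1^{(0)},\ldots,\xi_4^{(0)}\in\F_2$ with
sum~$\phi_{\mathbf 0}$, and set $\xi_p^{(1)}=\xi_p^{(0)}+d_p$.
All sixteen tuples formed from the vertices
$(b_p^{(i)},\xi_p^{(i)})$ lie in $S(D,\phi)$. That set is box-free, so
the two vertices coincide in some part~$p$. In other words,
\[
  b_p^{(0)}=b_p^{(1)}=:b
  \qquad\text{and}\qquad d_p=0.
\]
Subtract \eqref{eq:corner} at $\mathbf 0$ from \eqref{eq:corner} at the
$p$th unit vector. Since $d_p=0$, the difference
$t_p^{(1)}-t_p^{(0)}$ has a representative in $(-1/4,1/4)$. It also lies
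in $C_{a(b)}$ with $a(b)\le4$, so it is zero. The two vertices of the
original box in part~$p$ are thus equal, which is impossible.
\end{proof}

The second lemma counts the points above a fixed tuple~$\mathbf b$.

\begin{lemma}\label{lem:count}
Let $a_1,\ldots,a_4\in\{2,3,4\}$ and $\xi\in\F_2$. The proportion of
tuples $(t_1,\ldots,t_4)\in C_{a_1}\times\cdots\times C_{a_4}$ satisfying
$\sum_pt_p-\xi/2\in I$ is $1/2$ if every $a_p$ equals~$2$, is $1/4$ if
some $a_p$ equals~$4$, and is $1/3$ in all other cases.
\end{lemma}

\begin{proof}
Summation is a homomorphism onto $C_\ell$, where
$\ell=\operatorname{lcm}(a_1,\ldots,a_4)$, so the sum is uniformly
distributed on~$C_\ell$. For $\ell=2,3,4,6,12$, each of the arcs
$[0,1/4)$ and $[1/2,3/4)$ contains exactly $1,1,1,2,3$ points
of~$C_\ell$, respectively. The corresponding proportions are
$1/2$, $1/3$, $1/4$, $1/3$, $1/4$.
\end{proof}

\section{The construction}\label{sec:construction}

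Let $q\ge2$ be a power of~$2$, and put $k=\F_q$ and $N=q^5$.
Our only external input is Menezes's theorem in the following form.

\begin{theorem}[{\cite[Theorem~1 and Section~3]{Men26b}}]\label{thm:base}
There are a set $W$ of size $q^4$ and a function $\psi\colon W^4\to k$
for which
\[
  S=\Bigl\{\bigl((x_p,\omega_p)\bigr)_{p=1}^4\in(W\times k)^4:
      \sum_{p=1}^4\omega_p=\psi(x_1,\ldots,x_4)\Bigr\}
\]
is box-free.
\end{theorem}

In~\cite{Men26b}, $W=\F_{q^3}\oplus k$, and $\psi$ is the right side of
equation~(3.1) there with the term $\sum_p\omega_p$ removed. The formula
for $\psi$ will play no role.

Split the additive group of $k$ as $k_0\oplus\F_2$, so that
$|k_0|=q/2$, and write $\psi=(\psi_0,\psi_1)$ accordingly.
Let $B=W\times k_0$, a set of size $N/2$. For
$\mathbf b=((x_p,\eta_p))_{p=1}^4\in B^4$ and $\gamma\in k_0$, define
\[
  \phi(\mathbf b)=\psi_1(x_1,\ldots,x_4),
  \qquad
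  D_\gamma=\Bigl\{\mathbf b\in B^4:
     \sum_{p=1}^4\eta_p=\psi_0(x_1,\ldots,x_4)+\gamma\Bigr\}.
\]
The $q/2$ sets $D_\gamma$ partition~$B^4$. We have $S(D_0,\phi)=S$,
and $S(D_\gamma,\phi)$ is obtained from $S$ by adding $\gamma$
to~$\eta_4$. All these sets are therefore box-free.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any weight function $a\colon B\to\{2,3,4\}$. By
Lemma~\ref{lem:round}, each $S_a(D_\gamma,\phi)$ is box-free. These sets
partition $S_a(B^4,\phi)$, so the largest of them shows that
\begin{equation}\label{eq:pigeon}
  f_4(|V_a|)\ge\frac2q\,\bigl|S_a(B^4,\phi)\bigr|.
\end{equation}

First let $N\le n\le3N/2$. Give weight~$3$ to $n-N$ elements of $B$ and
weight~$2$ to the other $3N/2-n$. Then $|V_a|=n$, and exactly $3N-2n$
vertices lie above elements of weight~$2$. The proportion in
Lemma~\ref{lem:count} is $1/3$, with an extra $1/6$ when all four
weights are~$2$. Hence
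\[
  \bigl|S_a(B^4,\phi)\bigr|=\frac{n^4}3+\frac{(3N-2n)^4}6,
\]
and \eqref{eq:pigeon} gives~\eqref{eq:first}.

Next let $3N/2\le n\le2N$. Give weight~$3$ to $2N-n$ elements of $B$ and
weight~$4$ to the other $n-3N/2$. Again $|V_a|=n$, and now $3(2N-n)$
vertices lie above elements of weight~$3$. The proportion is $1/4$,
with an extra $1/12$ when all four weights are~$3$. Hence
\[
  \bigl|S_a(B^4,\phi)\bigr|=\frac{n^4}4+\frac{81(2N-n)^4}{12},
\]
and \eqref{eq:pigeon} gives~\eqref{eq:second}.

For the partition, let every weight be~$3$. Then $V_a=W\times G$, where
$G=k_0\times C_3$ has order $3q/2$, and $|V_a|=3N/2$. The only points of
$C_3$ in the arcs $[0,1/4)$ and $[1/2,3/4)$ are $0$ and $2/3$,
respectively. So $S_a(D_0,\phi)$ is the solution set of
\[
  \sum_{p=1}^4(\eta_p,t_p)
  =\bigl(\psi_0(x_1,\ldots,x_4),\,\iota(\psi_1(x_1,\ldots,x_4))\bigr)
  \quad\text{in }G,
\]
where $\iota(0)=0$ and $\iota(1)=2/3$. Translating $(\eta_4,t_4)$ by the
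elements of $G$ produces $3q/2$ isomorphic copies of this box-free set,
and each point of $V_a^4$ lies in exactly one of them.
\end{proof}

\section{Consequences}\label{sec:consequences}

Theorem~\ref{thm:main} raises the constant $2^{-19/20}=0.5176\ldots$
of~\cite{Men26b} above $9/16=0.5625$.

\begin{corollary}\label{cor:lower}
All positive integers $n$ satisfy
\[
  f_4(n)\ge\frac{49}{50}\,2^{-4/5}\,n^{19/5}>\frac9{16}\,n^{19/5}.
\]
\end{corollary}

\begin{proof}
The second inequality amounts to $(392/225)^5>16$. We prove the first.
The case $n=1$ is trivial. Otherwise, write $n=\mu q^5$, where $q\ge1$
is a power of~$2$ and $1\le\mu<32$. Note that
$n^4/q=\mu^{1/5}n^{19/5}$.

Suppose that $\mu\ge2$; this covers every $n\ge2$ with $q=1$.
As in~\cite{Men26b}, restrict the set of Theorem~\ref{thm:base} over
$\F_{2q}$ to independent random $n$-subsets of its four parts.
The expected density is $1/(2q)$, so
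\[
  f_4(n)\ge\frac{n^4}{2q}\ge2^{-4/5}n^{19/5}.
\]

We may now assume that $q\ge2$ and $\mu<2$. If $\mu\le3/2$, then
\eqref{eq:first} gives $f_4(n)\ge2n^4/(3q)\ge\frac23n^{19/5}$, which
suffices. If $3/2\le\mu<2$, put $z=2/\mu-1>0$. Then \eqref{eq:second}
reads
\[
  f_4(n)\ge2^{-4/5}\,\frac{1+27z^4}{(1+z)^{1/5}}\,n^{19/5}.
\]
Bounding $z^4$ below by its tangent at $z=1/8$, we obtain
\[
  1+27z^4\ge1-\frac{81}{4096}+\frac{27}{128}z
  \ge\frac{49}{50}\Bigl(1+\frac z5\Bigr)
  \ge\frac{49}{50}(1+z)^{1/5}.\qedhere
\]
\end{proof}

The grid-coloring number $R_4(c)$ is the smallest $n$ for which $[n]^4$
cannot be split into $c$ box-free sets; see~\cite{CFP11}.
The general bound in~\cite{Men26b} is $R_4(c)>c^5/32$.

\begin{corollary}\label{cor:coloring}
If $q\ge2$ is a power of~$2$, then $R_4(3q/2)>3q^5/2$. Consequently,
\[
  R_4(c)>\frac{3c^5}{64}\qquad(c\ge2).
\]
\end{corollary}

\begin{proof}
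The first assertion is the partition in Theorem~\ref{thm:main}.
For the second, choose a power $q$ of~$2$ with $q\le c<2q$.
If $c\ge3q/2$, then $R_4(c)>3q^5/2>3c^5/64$. If $c<3q/2$, use the $q$
translates of the set in Theorem~\ref{thm:base} along~$\omega_4$.
They partition $(W\times k)^4$, so $R_4(c)>q^5>(2c/3)^5>3c^5/64$.
\end{proof}

The method has little room left. An axis-parallel line meets
$S_a(D_\gamma,\phi)$ in at most $q^4$ points, since the free coordinate
$x_p$ determines $\eta_p$ and then leaves at most one choice for~$t_p$.
These sets therefore have at most $n^3q^4$ points, which equals
$2^{-4/5}n^{19/5}$ at $n=2q^5$. The constant in
Corollary~\ref{cor:lower} is within two percent of this value.
We have not determined whether $f_4(n)\ge(1-o(1))n^{19/5}$ along all
integers, or whether $f_4(n)/n^{19/5}$ is unbounded, as Erd\H{o}s's
conjecture would imply.

\end{document}
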